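\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\geo}{\#}
\newcommand{\Ho}{\mathrm{Homeo}_0(\R^2,\OO)}
\newcommand{\Past}{\mathrm{Past}}
\newcommand{\Fut}{\mathrm{Fut}}

\title[Wandering geodesic leaves]{A short proof of the wandering criterion for geodesic leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

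\begin{abstract}
Take a Brouwer homeomorphism, finitely many marked orbits, and an essential leaf of a transverse foliation. Schuback showed that the geodesic representatives of the forward iterates of the leaf form a locally finite family exactly when no marked orbit lies on its left. We give a short proof of this criterion. It follows compact sets instead of lines, and rests on one maximality argument and one explicit isotopy of a strip.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{Brouwer homeomorphism} is a homeomorphism $f$ of the plane that preserves orientation and fixes no point. An oriented, properly embedded line $\ell$, with left side $L(\ell)$ and right side $R(\ell)$, is a \emph{Brouwer line} of $f$ if
\[
f\bigl(\overline{L(\ell)}\bigr)\subset L(\ell),\qquad\text{or equivalently}\qquad f^{-1}\bigl(\overline{R(\ell)}\bigr)\subset R(\ell).
\]
Brouwer \cite{Bro12} proved that these lines cover the plane, so that all orbits are closed and discrete. Le Calvez \cite{LC04} proved that the plane can even be foliated by them. An oriented topological foliation by Brouwer lines is called a \emph{transverse foliation} of $f$.

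Homotopy Brouwer theory studies $f$ up to isotopy relative to finitely many orbits. It was created by Handel \cite{Han99} and developed by Le Roux \cite{LR17} and Bavard \cite{Bav17}. A recurring difficulty is to show that the iterates of an arc or a line, once pulled tight, leave every compact set. Handel's tool for this is the theory of fitted families.

Schuback \cite{Sch25a} replaced that tool by transverse foliations. His main theorem decides which leaves escape to infinity in this sense, and it leads to a new proof of Handel's classification relative to one or two orbits. His argument is an induction on the number of orbits crossing the leaf. It uses the proper transverse trajectories of \cite{Sch25b}, a perturbation of the foliation, a Pushing Lemma, a finiteness lemma for intersections, a deformation of $f$ and of the foliation, and a case analysis of bigons. The purpose of this note is to prove the same theorem without these ingredients.

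\subsection*{Description of the results}

Throughout, $f$ is a Brouwer homeomorphism, $\F$ is any transverse foliation of $f$, and $\OO=O_1\cup\dots\cup O_r$ is a union of $r\geq1$ orbits. These orbits and their points are called \emph{marked}. We write $\Ho$ for the group of homeomorphisms of $\R^2$ that are joined to the identity by an isotopy fixing $\OO$ pointwise.

All the dynamics is in the following statement, which involves no geometry.

\begin{thmx}\label{thm:A}
Let $\phi$ be a leaf of $\F$ such that no marked orbit is contained in $L(\phi)$. For every compact set $K\subset\R^2$ there is $h\in\Ho$ such that
\[
h(K)\subset f^n(R(\phi))\qquad\text{for all large } n.
\]
\end{thmx}

Now give $\R^2\setminus\OO$ a complete hyperbolic metric of the first kind. Call a properly embedded line of the plane \emph{essential} if it avoids $\OO$ and has marked points on both sides. Such a line $\ell$ has a geodesic representative $\ell^\geo$, and $f$ acts on these geodesics by $f_\geo(\ell^\geo)=f(\ell)^\geo$. As in \cite[\S3.1]{Sch25a}, the \emph{geodesic leaves} are the elements of
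\[
\G=\{\phi^\geo\mid \phi \text{ is an essential leaf of }\F\}.
\]
A geodesic leaf $\lambda$ is \emph{forward-wandering} if each compact subset of $\R^2$ meets $f^n_\geo(\lambda)$ for only finitely many $n>0$. It is \emph{backward-wandering} if the same holds with $n<0$. Our goal is the following result, which is Theorem~C of \cite{Sch25a}.

\begin{thmx}[Schuback]\label{thm:B}
For every $\lambda\in\G$:
\begin{itemize}
\item[\textup{\textbf{(i)}}] $\lambda$ is forward-wandering if and only if no marked orbit is contained in $L(\lambda)$;
\item[\textup{\textbf{(ii)}}] $\lambda$ is backward-wandering if and only if no marked orbit is contained in $R(\lambda)$.
\end{itemize}
\end{thmx}

To prove Theorem~\ref{thm:A}, we take a maximal domain $U$ that is stable under moving backwards across leaves and whose compact subsets satisfy the conclusion. If $U$ has a boundary leaf, then just beyond it lies a strip without marked points. A compact subset of the strip can be squeezed against that leaf, and hence into $f(U)$. So the strip can be added to $U$, against maximality. Because we work with compact sets, increasing unions cause no difficulty, and we never need to know where the marked orbits part ways in the foliation.

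The idea of advancing by an isotopy through unmarked regions, and by $f$ across marked points, is already present in the Pushing Lemma \cite[Lemma 3.2]{Sch25a}. Claim~\ref{claim:strip} below may be seen as a version of it for compact sets. Sets that are stable under transverse paths are a standard device of foliated Brouwer theory, analogous to the repellers of a brick decomposition \cite{LC04,LC21}. The conclusion of Theorem~\ref{thm:A} is the analogue for lines of the homotopic properness of arcs \cite{Han99,LR17}, and the passage from it to geodesics is also standard. Our contribution is the maximality argument of Section~\ref{sec:A}. We include proofs of the standard steps, and we use no result of \cite{Sch25a} or \cite{Sch25b}.

\section{Preliminaries}

\subsection{Planar topology}\label{sec:top}

Since $f(\OO)=\OO$, conjugation by $f$ preserves the group $\Ho$. Isotopies of $\R^2$ relative to $\OO$ are equivalent, by restriction, to isotopies of $\R^2\setminus\OO$ \cite[Proposition 1.5]{BCL20}.

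We use the Homma--Schoenflies theorem \cite{Hom53} in the following form. If two properly embedded oriented lines satisfy $\overline{L(\psi')}\subset L(\psi)$, then some homeomorphism of the plane sends $\psi$, $\psi'$ and $L(\psi)\cap R(\psi')$ to $\{0\}\times\R$, $\{1\}\times\R$ and $(0,1)\times\R$, respectively.

\subsection{Hyperbolic geometry}\label{sec:hyp}

Write $\R^2\setminus\OO=\HH^2/\Gamma$. That the metric is of the first kind means that the limit set of $\Gamma$ is all of $\partial\HH^2$. We need two classical facts. The first one is already implicit in the statement of Theorem~\ref{thm:B}.

\begin{itemize}
\item[\textbf{(H1)}] For each essential line $\ell$ there is a unique oriented geodesic $\ell^\geo$ of the form $k(\ell)$ with $k\in\Ho$; see \cite{Han99} and \cite[Proposition 2.1]{Mat00}.
\item[\textbf{(H2)}] Given two disjoint non-empty open arcs of $\partial\HH^2$, some hyperbolic element of $\Gamma$ has a fixed point in each of them \cite[Theorem 5.3.8]{Bea83}.
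\end{itemize}
By (H1), the lines $\ell$ and $\ell^\geo$ have the same marked points on their left, and the same on their right. Moreover $f^n_\geo(\ell^\geo)=f^n(\ell)^\geo$ for all $n$.

\subsection{Transverse paths}

A \emph{flow box} is an open set with coordinates $(u,v)\in(-1,1)^2$ in which each \emph{plaque} $\{u=a\}$ is an arc of a leaf, with $\{u<a\}$ on the right of that leaf and $\{u>a\}$ on its left. We call $\{u<0\}$ the \emph{right half} of the box and $\{u>0\}$ its \emph{left half}. A set is \emph{saturated} if it is a union of leaves. Looking in flow boxes, one sees that the closure of a saturated set is saturated.

A path is \emph{positively transverse} if, locally, the coordinate $u$ of a flow box increases strictly along it. Such a path can only cross a leaf from right to left, so it meets each leaf at most once. Write $x\prec y$ if a non-constant positively transverse path goes from $x$ to $y$. This relation is transitive. If $x\prec y$, then $y$ is on the left of the leaf of $x$, and $x$ is on the right of the leaf of $y$. The sets
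\[
\Fut(x)=\{y\mid x\prec y\}\qquad\text{and}\qquad \Past(y)=\{x\mid x\prec y\}
\]
are \emph{open and saturated}. Indeed, take a positively transverse path from $x$ to $y$ and a flow box around $y$. Stop the path at a point $z$ of the box shortly before $y$. It can then be continued by a segment to any point of the box on the left of the plaque of $z$. So $\Fut(x)$ is open and contains every plaque that it meets. The case of $\Past(y)$ is symmetric.

\section{Past domains}

A \emph{past domain} is a non-empty connected open set $U\subset\R^2$ such that $\Past(y)\subset U$ for all $y\in U$. The right side of a leaf is an example.

\begin{lemma}\label{lem:past}
Every past domain $U$ has the following properties.
\begin{itemize}
\item[\textup{\textbf{(i)}}] If $y\in\overline U$, then $\Past(y)\subset U$. In particular, $U$ contains the right half of any flow box centred at $y$.
\item[\textup{\textbf{(ii)}}] The boundary $\partial U$ is saturated, and $U\subset R(\psi)$ for each leaf $\psi\subset\partial U$.
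\item[\textup{\textbf{(iii)}}] $\overline U\subset f(U)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $x\prec y$, then $\Fut(x)$ is a neighbourhood of $y$. It therefore meets $U$, and so $x\in U$.

(ii) Being open, $U$ is the union of the sets $\Past(y)$ with $y\in U$. Hence $U$, $\overline U$ and $\partial U$ are saturated. If $\psi\subset\partial U$, then the connected set $U$ avoids $\psi$, and it meets $R(\psi)$ by (i).

(iii) Let $x\notin U$. We must show that $f(x)\notin\overline U$. Follow any path from $x$ to $U$, and let $z$ be its first point in $\overline U$. Then $z$ lies on a leaf $\psi\subset\partial U$. If $z\neq x$, the part of the path before $z$ avoids $\psi$ and avoids the right half of a flow box centred at $z$, so it lies in $L(\psi)$. In all cases $x\in\overline{L(\psi)}$. Thus $f(x)\in L(\psi)$, and $L(\psi)$ is disjoint from $\overline U$ by (ii).
\end{proof}

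This gives back a well-known fact (see for instance \cite[\S4.2]{LCT18}).

\begin{corollary}\label{cor:path}
For every $y\in\R^2$ we have $f^{-1}(y)\prec y$.
\end{corollary}

\begin{proof}
Each point of $\Past(y)$ is joined within $\Past(y)$ to the right half of a fixed flow box centred at $y$. So $\Past(y)$ is a past domain, and $y$ is in its closure. Apply Lemma~\ref{lem:past}(iii).
\end{proof}

The next lemma provides the strip without marked points.

\begin{lemma}\label{lem:strip}
Let $\psi$ be a leaf such that no marked orbit is contained in $L(\psi)$. Then there is a leaf $\psi'$ with $\overline{L(\psi')}\subset L(\psi)$ such that $L(\psi)\cap R(\psi')$ contains no marked point.
\end{lemma}

\begin{proof}
The set $L(\psi)$ is forward invariant and contains no marked orbit. Hence $\OO\cap L(\psi)$ consists of the forward orbits of points $p_1,\dots,p_m$, where $0\le m\le r$ and $f^{-1}(p_i)\notin L(\psi)$. By Corollary~\ref{cor:path}, a positively transverse path goes from $f^{-1}(p_i)$ to $p_i$, and it must meet $\psi$. So each of the open saturated sets $\Past(p_i)$ contains $\psi$.

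Fix $z\in\psi$, and choose $y\in\Fut(z)$ so close to $z$ that $y\prec p_i$ for all $i$. Let $\psi'$ be the leaf of $y$. Then $L(\psi')$ contains each $p_i$, and therefore all of $\OO\cap L(\psi)$. Finally, $z\prec y$ gives $\psi\subset R(\psi')$ and $y\in L(\psi)$. So the connected set $\overline{L(\psi')}$ avoids $\psi$ and meets $L(\psi)$, which means that it is contained in $L(\psi)$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

Say that a set $X\subset\R^2$ is \emph{absorbed} if for every compact $K\subset X$ there are $h\in\Ho$ and $n\geq0$ with $h(K)\subset f^n(R(\phi))$. The sets $f^n(R(\phi))$ increase with $n$, so the theorem says that $\R^2$ is absorbed. Note that
\begin{equation}\label{eq:inv}
X \text{ is absorbed}\quad\Longrightarrow\quad f(X)\text{ is absorbed},
\end{equation}
because $h(K)\subset f^n(R(\phi))$ implies $(fhf^{-1})(f(K))\subset f^{n+1}(R(\phi))$.

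Consider the absorbed past domains that contain $R(\phi)$. One of them is $R(\phi)$ itself. The union of a non-empty chain of them is another, since each compact subset of the union lies in one member of the chain. By Zorn's lemma there is a maximal one, $U$.

Suppose that $U\neq\R^2$. By Lemma~\ref{lem:past}(ii), there is a leaf $\psi\subset\partial U$, and $R(\phi)\subset U\subset R(\psi)$. Hence $L(\psi)\subset L(\phi)$, and no marked orbit is contained in $L(\psi)$. Let $\psi'$ be given by Lemma~\ref{lem:strip}, and put
\[
\Sigma=L(\psi)\cap R(\psi'),\qquad U'=U\cup\psi\cup\Sigma .
\]
Use Section~\ref{sec:top} to choose coordinates on the plane in which $\psi=\{0\}\times\R$, $\psi'=\{1\}\times\R$ and $\Sigma=(0,1)\times\R$.

\begin{claim}\label{claim:domain}
The set $U'$ is a past domain.
\end{claim}

\begin{proof}
It is connected, because $U\cup\psi$ and $\psi\cup\Sigma$ are. It is open, because a small flow box centred on $\psi$ has its right half in $U$ and its left half in $\Sigma$. Now let $x\prec y$ with $y\in U'$. If the corresponding path meets $\overline U$ after its starting point, then $x\in U$ by Lemma~\ref{lem:past}(i). Otherwise $y\in\Sigma$, and after its starting point the path avoids $\psi$. Then $x\in\overline{L(\psi)}$. Also $x\in R(\psi')$, since $R(\psi')$ is a past domain containing $y$. Thus $x\in\psi\cup\Sigma$.
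\end{proof}

\begin{claim}\label{claim:strip}
The set $U'$ is absorbed.
\end{claim}

\begin{proof}
For $t\geq1$, define $g_t(u,v)=(u^t,v)$ on $\overline\Sigma$, and let $g_t$ be the identity elsewhere. This is an isotopy starting at $g_1=\mathrm{id}$. It fixes $\OO$ pointwise, since $\Sigma$ contains no marked point. So $g_t\in\Ho$.

Let $K\subset U'$ be compact. As $K$ avoids $\psi'$, we have $K\cap\overline\Sigma\subset[0,a]\times[-b,b]$ for some $0<a<1$ and $b>0$. Therefore
\[
g_t(K)\subset U\cup\bigl([0,a^t]\times[-b,b]\bigr).
\]
By Lemma~\ref{lem:past}(iii), the open set $f(U)$ contains both $U$ and the segment $\{0\}\times[-b,b]$. Hence $g_t(K)\subset f(U)$ for some large $t$. By \eqref{eq:inv}, there are $h\in\Ho$ and $n\ge0$ with $hg_t(K)\subset f^n(R(\phi))$.
\end{proof}

Since $U'$ strictly contains $U$, the two claims contradict maximality. So $U=\R^2$, and Theorem~\ref{thm:A} is proved. \qed

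\section{Proof of Theorem \ref{thm:B}}

Statement (ii) is statement (i) for $f^{-1}$ and for $\F$ with its orientation reversed, so we only prove (i). Let $\lambda=\phi^\geo$, where $\phi$ is an essential leaf. Put $\lambda_n=f^n_\geo(\lambda)$, and use (H1) to write $\lambda_n=k_n(f^n(\phi))$ with $k_n\in\Ho$. Recall that $L(\lambda)$ and $L(\phi)$ contain the same marked points.

Suppose first that a marked orbit is contained in $L(\phi)$. Choose a point $p$ of this orbit and a marked point $q\in R(\phi)$. For every $n>0$ we have $p\in f^n(L(\phi))$ and $q\in f^n(R(\phi))$. So $f^n(\phi)$ separates $p$ from $q$, and so does $\lambda_n$. Every $\lambda_n$ with $n>0$ thus meets the segment $[p,q]$, and $\lambda$ is not forward-wandering.

Suppose now that no marked orbit is contained in $L(\phi)$ and, for a contradiction, that some compact subset of $\R^2$ meets $\lambda_n$ for infinitely many $n>0$. Surround it by a circle that avoids $\OO$. These lines $\lambda_n$ are unbounded in $\R^2$, so they meet the circle. They therefore have lifts $\widetilde\lambda_n\subset\HH^2$ that all meet one compact subset of $\HH^2$. Along a subsequence, the endpoints of $\widetilde\lambda_n$ converge to two distinct points $\xi,\eta\in\partial\HH^2$.

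By (H2), some hyperbolic element of $\Gamma$ has a fixed point in each component of $\partial\HH^2\setminus\{\xi,\eta\}$. Let $A$ be its axis, and let $c\subset\R^2\setminus\OO$ be the closed geodesic onto which $A$ projects. Apply Theorem~\ref{thm:A} to the compact set $c$. We obtain $h\in\Ho$, and an index $n$ in our subsequence, such that $\widetilde\lambda_n$ separates the endpoints of $A$ and $h(c)\cap f^n(\phi)=\varnothing$. Then $g=k_nh\in\Ho$ satisfies
\begin{equation}\label{eq:miss}
g(c)\cap\lambda_n=\varnothing .
\end{equation}

Lifting an isotopy from the identity to $g$ gives a lift $\widetilde g$ that commutes with $\Gamma$. Since $c$ is compact, $\widetilde g$ moves the points of $A$ by a bounded distance. The curve $\widetilde g(A)$ thus has the same endpoints as $A$, so it meets $\widetilde\lambda_n$. This contradicts \eqref{eq:miss}. Hence $\lambda$ is forward-wandering. \qed

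\begin{thebibliography}{Sch25b}

\bibitem[Bav17]{Bav17}
J. Bavard, \emph{Conjugacy invariants for Brouwer mapping classes}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 1765--1814.

\bibitem[Bea83]{Bea83}
A. F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem[BCL20]{BCL20}
F. B\'eguin, S. Crovisier and F. Le Roux, \emph{Fixed point sets of isotopies on surfaces}, J. Eur. Math. Soc. \textbf{22} (2020), 1971--2046.

\bibitem[Bro12]{Bro12}
L. E. J. Brouwer, \emph{Beweis des ebenen Translationssatzes}, Math. Ann. \textbf{72} (1912), 37--54.

\bibitem[Han99]{Han99}
M. Handel, \emph{A fixed-point theorem for planar homeomorphisms}, Topology \textbf{38} (1999), 235--264.

\bibitem[Hom53]{Hom53}
T. Homma, \emph{An extension of the Jordan curve theorem}, Yokohama Math. J. \textbf{1} (1953), 125--129.

\bibitem[LC04]{LC04}
P. Le Calvez, \emph{Une version feuillet\'ee du th\'eor\`eme de translation de Brouwer}, Comment. Math. Helv. \textbf{79} (2004), 229--259.

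\bibitem[LC21]{LC21}
P. Le Calvez, \emph{Handel's fixed point theorem: a Morse theoretical point of view} (2021), arXiv:2105.06169.

\bibitem[LCT18]{LCT18}
P. Le Calvez and F. A. Tal, \emph{Forcing theory for transverse trajectories of surface homeomorphisms}, Invent. Math. \textbf{212} (2018), 619--729; arXiv:1503.09127.

\bibitem[LR17]{LR17}
F. Le Roux, \emph{An index for Brouwer homeomorphisms and homotopy Brouwer theory}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 572--605.

\bibitem[Mat00]{Mat00}
S. Matsumoto, \emph{Arnold conjecture for surface homeomorphisms}, Topology Appl. \textbf{104} (2000), 191--214.

\bibitem[Sch25a]{Sch25a}
N. Schuback, \emph{A foliated viewpoint on homotopy Brouwer theory} (2025), arXiv:2512.07510.

\bibitem[Sch25b]{Sch25b}
N. Schuback, \emph{Refined methods in foliated Brouwer theory} (2025), arXiv:2510.17616.

\end{thebibliography}

\end{document}
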